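\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\OU}{\mathscr L}
\newcommand{\D}{\mathscr D}
\newcommand{\Rot}{\mathscr R}
\newcommand{\Pol}{\mathscr P}
\newcommand{\Kc}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}\title[Markov's inequality and $K$-convexity under finite cotype]
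{Markov's inequality for the Ornstein-Uhlenbeck operator and $K$-convexity constants in spaces of finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On polynomials of degree $d$ with values in a Banach space $X$, the Ornstein-Uhlenbeck operator has $L^p$-norm at most $d^2$, in any number of variables. For $1\le p<\infty$ we prove that this bound can be improved if and only if $X$ has finite cotype, and that the improvement is then by a power of $d$. On the Hamming cube we obtain a power saving for all Banach lattices of finite cotype, in particular for $\ell^1$ and for scalar functions in $L^1$. This answers a question of Eskenazis and Ivanisvili in its Gaussian form, and on the cube for lattices. We also prove that the $N$-dimensional subspaces of a space of finite cotype have $K$-convexity constant at most $C(\log N)^{1/2}(\log\log N)^A$. The exponent $1/2$ is optimal.
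\end{abstract}

\keywords{Ornstein-Uhlenbeck operator, Hodge-Dirac operator, cotype, $K$-convexity, Bernstein-Markov inequality, Hamming cube}
\subjclass[2020]{46B07, 41A17, 47D03, 46B09, 60G15}

\maketitle

\section{Introduction}

This paper concerns two estimates of vector-valued analysis that derive from the polynomial inequalities of Bernstein and Markov. Both are optimal for general Banach spaces, and we show that both improve as soon as the space has finite cotype. The method has a parallel in the work of van Neerven and Portal \cite{vNP}. Building on \cite{AKM,McM}, they replace the Ornstein-Uhlenbeck operator $\OU=-\nabla^*\nabla$ by the first-order \emph{Hodge-Dirac operator}
\[
\D=\begin{bmatrix}0&\nabla^*\\ \nabla&0\end{bmatrix},
\]
and turn a support property of the group $e^{it\D}$ into dimension-free off-diagonal bounds for the semigroup $e^{t\OU}$. That group acts on $L^p$ only when $p=2$ \cite[Theorem 4.1]{vNP}. We use a larger first-order operator, of which $i\D$ is a compression, and which generates isometries of every vector-valued $L^p$-space. The support in question will be spectral: a polynomial of degree $d$ only involves frequencies in $[-d,d]$.

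\medskip
The first of the two estimates is the following form of Markov's inequality. We write $\Delta$ for the Laplacian of the Hamming cube, which multiplies the Walsh function $\prod_{j\in S}\eps_j$ by $|S|$.

\begin{theorem}\label{thm:oldMarkov}
Let $X$ be a Banach space and $1\le p<\infty$. For $X$-valued polynomials $f$ of degree at most $d$ we have
\begin{enumerate}[\rm(i)]
\item $\|\OU f\|_p\le d^2\|f\|_p$ on $\R^n$ with the standard Gaussian measure;
\item $\|\Delta f\|_p\le d^2\|f\|_p$ on $\{-1,1\}^n$ with the uniform measure.
\end{enumerate}
\end{theorem}

Part (i) follows from the rotation argument of Maurey and Pisier \cite{Pis86}; see \cite{EI1}. Part (ii) is due to Filmus, Hatami, Keller and Lifshitz \cite[Lemma 5.4]{FHKL}; see also \cite{EI2}. Eskenazis and Ivanisvili \cite{EI2} showed that (ii) cannot be improved unless $X$ has finite cotype, and that the exponent $2$ can be lowered if $X$ is $K$-convex and $p>1$. Their proof rests on Pisier's theorem that the semigroup is then analytic \cite{Pis82}. For scalar functions it gives, in both settings, the exponent
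\begin{equation}\label{eq:angle}
2-\frac2\pi\theta_p,\qquad \theta_p=\arcsin\frac{2\sqrt{p-1}}p,
\end{equation}
where $\theta_p$ is the angle of analyticity in $L^p$. For recent progress on the scalar Gaussian inequality we refer to \cite{CCLZ,Kos}.

Without $K$-convexity the semigroup is not analytic, and this method gives nothing. In \cite[Section 1.2]{EI2} it is posed as an open problem whether finite cotype alone allows one to replace $d^2$ by $o(d^2)$ in (ii), even for $p=2$; the example mentioned there is $X=\ell^1$. As far as we know, no such improvement of either (i) or (ii) was available even for $X=\C$ and $p=1$.

\medskip
The second estimate concerns the \emph{$K$-convexity constant} $\Kc(E)$ of a normed space $E$. This is the supremum over $n$ of the norms of the projections of $L^2(\{-1,1\}^n;E)$ onto the linear functions.

\begin{theorem}\label{thm:oldK}
Let $E$ have dimension $N\ge2$. Then $\Kc(E)\le C\log N$, and the order $\log N$ is attained. If $E$ is a Banach lattice, then $\Kc(E)\le C\sqrt{\log N}$, and this order is attained by $\ell^1_N$.
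\end{theorem}

The upper bounds are due to Pisier \cite{Pis80,Pis81}. Figiel's derivation of the first one from Bernstein's inequality is in \cite[Theorem 14.6]{MS}. The spaces with $\Kc(E)\ge c\log N$ were constructed by Bourgain \cite{Bou}. We are not aware of an earlier bound $o(\log N)$ under a cotype assumption on $E$ alone, even for cotype $2$.

\medskip
Our results are as follows. The first-order framework is set up in Section \ref{sec:OU}. In Section \ref{sec:growth} we estimate the growth of the semigroup on polynomials at complex times. This is where cotype is used. In Section \ref{sec:K} we deduce that the $N$-dimensional subspaces of any space of finite cotype satisfy
\[
\Kc(E)\le C(\log N)^{1/2}(\log\log N)^A,\qquad N\ge 3.
\]

In Section \ref{sec:Markov} we prove off-diagonal bounds for the semigroup and use them to settle the Gaussian form of the problem of Eskenazis and Ivanisvili (Theorem \ref{thm:Markov}): a Banach space has finite cotype if and only if
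\[
\|\OU f\|_p\le Cd^{2\alpha}\|f\|_p\quad\text{for some }\alpha<1.
\]

In Section \ref{sec:cube} we transfer this bound to the cube for all Banach lattices of finite cotype, which covers $\ell^1$ and the scalars for all $1\le p<\infty$. In particular, the exponent \eqref{eq:angle} is not optimal for $p$ close to $1$. The transference uses a norm on matrices that is constructed in the Appendix. We do not settle the problem on the cube for arbitrary spaces of finite cotype, and we do not determine the best values of $\alpha$ and $A$.

\section{The Ornstein-Uhlenbeck operator and the rotation group}\label{sec:OU}

Throughout, $X$ is a non-zero complex Banach space and $1\le p<\infty$. The upper bounds extend to real spaces by complexification. We denote by $\gamma$ the standard Gaussian measure on $\R^n$, and by $\Pol_d$ the class of $X$-valued polynomials of degree at most $d$, the number $n$ of variables being arbitrary. The Ornstein-Uhlenbeck operator is $\OU=\sum_j\partial_j^2-x\cdot\nabla$. If $f=\sum_j f^{(j)}$ is the Hermite decomposition of $f$, so that $\OU f^{(j)}=-jf^{(j)}$, we put
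\[
T_wf:=\sum_j w^jf^{(j)},\qquad w\in\C.
\]
Thus $T_{e^{-t}}=e^{t\OU}$.

The operator $\Rot:=y\cdot\nabla_x-x\cdot\nabla_y$ generates the group
\[
U(\theta)g(x,y)=g(x\cos\theta+y\sin\theta,\,-x\sin\theta+y\cos\theta)
\]
of isometries of $L^p(\gamma\otimes\gamma;X)$. Its compression to the functions that are affine in $y$ is $\left[\begin{smallmatrix}0&-\nabla^*\\ \nabla&0\end{smallmatrix}\right]$, which is $i\D$ up to a diagonal unitary change of coordinates. If $f$ depends on $x$ only, then
\begin{equation}\label{eq:R}
\Rot f=y\cdot\nabla f,\qquad \Rot^2f=\nabla^2f(y,y)-x\cdot\nabla f,\qquad \E_y\Rot^2f=\OU f.
\end{equation}

We need to rotate in many directions at once. Let $y_1,y_2,\dots$ be independent standard Gaussian vectors in $\R^n$ on a probability space $\Omega$, and set $Y:=L^p(\Omega;X)$. For $f\in\Pol_d$ and $a\in\C^m$, $m\ge1$, define
\begin{equation}\label{eq:F}
F(a):=\int_{\R^n}f\big(a_1y_1+\dots+a_my_m+\sqrt{1-a\cdot a}\,v\big)\dd\gamma(v)\in Y,
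\end{equation}
where $a\cdot a=\sum_i a_i^2$. Odd powers of the square root integrate to zero, so $F$ is a polynomial of degree at most $d$ in $a$. The letter $F$ will always be related to $f$ in this way. We also put
\[
\Psi(r):=\|F(\cosh r,i\sinh r)\|=\|U(ir)f\|_p,\qquad r\ge0.
\]

\begin{lemma}\label{lem:F}
Let $f\in\Pol_d$ with $\|f\|_p=1$.
\begin{enumerate}[\rm(1)]
\item For every linear contraction $S:\R^m\to\R^{m'}$ there is a contraction $\Gamma(S)$ on $Y$ such that $\Gamma(S)F(a)=F(Sa)$ for all $a\in\C^m$. In particular, $\|F(a)\|\le1$ for real $a$ with $|a|\le1$.
\item Replacing $a_i$ by $wa_i$ in $F(a)$ amounts to applying $T_w$ in the variable $y_i$. In particular, $F(w)=(T_wf)(y_1)$ for $w\in\C$.
\item We have $\Psi(r)\le e^{dr}$. For $\rho\in[-1,1]$ and $w\in\C$ there is an $r\in[0,|w|]$ with $\|F(\rho,w)\|\le\Psi(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(S)$ be the second quantisation of $S$: the conditional expectation with respect to $y_1,\dots,y_m$, followed by the map
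\[
g\mapsto \E'g\big(S^*y+(I-S^*S)^{1/2}y'\big),
\]
where $y'$ is an independent copy of $y$. It is contractive by Jensen's inequality. The identities in (1) and (2) are linear in $f$, so they may be checked on the generating function $e_h(x)=\exp(h\cdot x-\frac12h\cdot h)$ of the Hermite polynomials. For this function $F(a)=\prod_ie_{a_ih}(y_i)$ and $T_we_h=e_{wh}$, and both identities follow.

The function $\theta\mapsto U(\theta)f$ is a trigonometric polynomial of degree at most $d$ with norm $1$ on the real axis. This gives $\Psi(r)\le e^{dr}$. The vector $b=(\rho,w,\sqrt{1-\rho^2-w^2})$ satisfies $b\cdot b=1$, so $b=u\cosh r+iv\sinh r$ with $r\ge0$ and orthonormal $u,v\in\R^3$. Since $1+2\sinh^2r=|b|^2\le1+2|w|^2$, we have $r\le|w|$. Finally, $(\rho,w)$ is the image of $(\cosh r,i\sinh r)$ under a real contraction, and (1) applies.
\end{proof}

If a vector-valued polynomial $P(\lambda)=\sum_l\lambda^lP_l$ has degree at most $L$ and norm at most $1$ on $[-1,1]$, then the classical estimate of Bernstein and Cauchy's inequality give
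\begin{equation}\label{eq:Bern}
\|P(\lambda)\|\le\big(|\lambda|+\sqrt{1+|\lambda|^2}\big)^L\le e^{L|\lambda|},\qquad \|P_l\|\le(eL/l)^l,
\end{equation}
for $\lambda\in\C$ and $l\ge1$.

\begin{assumption}\label{ass}
The space $X$ has cotype $q$, where $\max\{p,2\}\le q<\infty$.
\end{assumption}

Every space of finite cotype satisfies this assumption for large $q$. It implies that $Y$ has cotype $q$ (see \cite[Section 7.1]{HNVW}). Thus there is a constant $\kappa\ge1$, depending only on $q$ and the cotype constant of $X$, such that
\begin{equation}\label{eq:cotype}
\sum_i\|v_i\|^q\le\kappa^q\,\E\Big\|\sum_i\eps_iv_i\Big\|^q
\end{equation}
for finite sequences $(v_i)$ in $Y$ and independent random signs $\eps_i$. Unless stated otherwise, the constants in Sections \ref{sec:growth}--\ref{sec:Markov} depend only on $q$ and $\kappa$.

\section{Growth of the semigroup on polynomials}\label{sec:growth}

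Fix an integer $d\ge1$ and put
\[
G(r):=\sup\big\{\|T_wf\|_p:\ f\in\Pol_d,\ \|f\|_p\le1,\ |w|\le r\big\}.
\]
Lemma \ref{lem:F}(3) with $\rho=0$ shows that $G(r)\le e^{dr}$ for every Banach space. Under a cotype assumption the exponent becomes almost quadratic in $r$.

\begin{theorem}\label{thm:growth}
Let Assumption \ref{ass} hold. There are constants $C_1,A\ge1$, with $A$ depending only on $q$, such that
\[
G(r)\le\exp\big(C_1dr^2\log^A(e/r)\big),\qquad d^{-1/2}\le r\le1.
\]
\end{theorem}

The proof passes from large to small values of $r$. The gain at each step comes from the following lemma. For $I\subseteq\{1,\dots,m\}$ we write $\eps^I=\prod_{i\in I}\eps_i$.

\begin{lemma}\label{lem:cube}
Let Assumption \ref{ass} hold. Let $\{1,\dots,m\}$ be divided into $l$ blocks of size $\mu$, and let $\Lambda\ge1$. Suppose that $V(\eps)=\sum_I\eps^IV_I$ is a $Y$-valued function of norm at most $1$ on $[-1,1]^m$, and that
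\begin{equation}\label{eq:tail}
\|V_I\|\le(2e\mu)^{-|I|}\quad\text{whenever }|I|>\Lambda l.
\end{equation}
Then there is a set $I$, with exactly one element in each block, such that
\[
\|V_I\|\le2\big(e\kappa\Lambda\mu^{-1/q}\big)^l.
\]
\end{lemma}

\begin{proof}
For $\eps\in\{-1,1\}^m$ put $W_j(\eps)=\sum_{|I|=j}\eps^IV_I$. If $j>\Lambda l$, then $\binom mj\le(em/j)^j\le(e\mu)^j$, so $\|W_j(\eps)\|\le2^{-j}$. Comparing with $V(\lambda\eps)$, we see that $\sum_{j\le\Lambda l}\lambda^jW_j(\eps)$ has norm at most $2$ for $\lambda\in[-1,1]$. By \eqref{eq:Bern}, $\|W_l(\eps)\|\le2(e\Lambda)^l$.

Take the odd part of $W_l$ with respect to each block in turn. This preserves the bound, and it leaves $\sum_{I\in\mathscr I}\eps^IV_I$, where $\mathscr I$ consists of the $\mu^l$ sets with one element in each block. Applying \eqref{eq:cotype} once for every block, we obtain
\[
\Big(\sum_{I\in\mathscr I}\|V_I\|^q\Big)^{1/q}\le2(e\kappa\Lambda)^l.\qedhere
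\]
\end{proof}

Condition \eqref{eq:tail} will be verified by Cauchy's inequality, using the next bound.

\begin{lemma}\label{lem:shift}
Let $f\in\Pol_d$ with $\|f\|_p=1$. If $\tau\in\R^m$, $|\tau|\le\frac12$, and $\zeta\in\C^m$, then $\|F(\tau+\zeta)\|\le G(4|\zeta|)^2$.
\end{lemma}

\begin{proof}
Since $G\ge1$, we may assume that $\zeta\ne0$. The matrix with columns $\sqrt3\,\tau$, $\Re\zeta/(2|\zeta|)$, $\Im\zeta/(2|\zeta|)$ has Hilbert-Schmidt norm at most $1$, and it maps $b=(3^{-1/2},2|\zeta|,2i|\zeta|)$ to $\tau+\zeta$. Hence $\|F(\tau+\zeta)\|\le\|F(b)\|$. By Lemma \ref{lem:F}(2), $F(b)$ is obtained from the unit vector $F(3^{-1/2}(1,1,1))$ by applying two operators $T_w$ with $|w|=2\sqrt3|\zeta|$, one in $y_2$ and one in $y_3$. By Fubini's theorem, each increases the norm by a factor at most $G(4|\zeta|)$.
\end{proof}

Let $D_h\phi(w)=\phi(w+h)-\phi(w)$. We use Whitney's theorem with Sendov's constant \cite{Sen}: for continuous $\phi:[-r,r]\to\R$ and $J\ge1$ there is a polynomial $P$ of degree less than $J$ with
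\begin{equation}\label{eq:Whitney}
\max_{[-r,r]}|\phi-P|\le6\sup\big\{|D_h^J\phi(w)|:\ -r\le w<w+Jh\le r\big\}.
\end{equation}

\begin{lemma}\label{lem:step}
Let Assumption \ref{ass} hold, and put
\[
r_0:=\min\{e^{-9q},(e\kappa)^{-4q}\},\qquad B_0:=4e^{66+72q},\qquad B:=B_0+5.
\]
Let $0<r\le r_0$, $R:=r^{1-1/(8q)}$, and $H\ge r^{-2}\log(1/r)$. If $G(t)\le e^{Ht^2}$ for all $t\ge R$, then $G(r)\le e^{BHr^2}$.
\end{lemma}

\begin{proof}
Let $f\in\Pol_d$ with $\|f\|_p=1$, and write $\varphi(w):=F(w)$ for $w\in\C$. We claim that for all integers $J\ge B_0Hr^2$,
\begin{equation}\label{eq:claim}
\|D_h^J\varphi(w)\|\le2\cdot4^{-J},\qquad -r\le w<w+Jh\le r.
\end{equation}
To prove this we split the one direction in \eqref{eq:claim} into many orthogonal ones. Fix $J$, $w$, $h$, and set
\[
\mu:=\lceil1/r\rceil,\qquad K:=\Big\lfloor\frac{\log(1/r)}{9q}\Big\rfloor,\qquad \Lambda:=(R/r)^2=r^{-1/(4q)}.
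\]
Then $1\le K\le J$, and
\begin{equation}\label{eq:param}
9qK\le\log(1/r)\le18qK,\qquad 2e\mu\le r^{-2}\le e^{36qK}.
\end{equation}

\smallskip
\emph{Step 1.} Let $l:=\lfloor J/K\rfloor$. Since $Kl\le J\le2Kl$, we can write $J=K_1+\dots+K_l$ with integers $K_b\in[K,2K]$. Put $m:=l\mu$, divide $\{1,\dots,m\}$ into $l$ blocks of size $\mu$, and let $k_i:=K_b$ for $i$ in the $b$-th block. With $\sigma:=h\sqrt l$, define the probability measures
\[
\nu_{i,s}:=2^{-k_i}\sum_{k=0}^{k_i}\binom{k_i}k\big(1+(-1)^{k_i-k}s\big)\,\delta_{w/\sqrt l+k\sigma},\qquad s\in[-1,1].
\]
As $h\le2r/J$, they are supported in $[-5r/\sqrt l,5r/\sqrt l]$. Every $\tau\in\R^m$ with coordinates in this interval satisfies $|\tau|\le5r\sqrt\mu\le\frac12$. By Lemma \ref{lem:F}(1), the function
\[
V(\eps):=\int_{\R^m}F\dd(\nu_{1,\eps_1}\otimes\dots\otimes\nu_{m,\eps_m})=\sum_I\eps^IV_I
\]
has norm at most $1$ on $[-1,1]^m$. The coefficient $V_I$ is obtained from $F$ by applying $2^{-k_i}D_\sigma^{k_i}$ at the point $w/\sqrt l$ in each variable $i\in I$, and integrating the other variables against $\nu_{i,0}$.

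\smallskip
\emph{Step 2.} We check \eqref{eq:tail}. Let $|I|>\Lambda l$ and $N:=\sum_{i\in I}k_i$. Then
\[
N\ge K|I|\ge\tfrac12\Lambda J\ge\tfrac12B_0HR^2\ge2HR^2.
\]
Consider the polydisc of radius $\varrho=\sqrt{K/H}$ in the variables $i\in I$. Its points satisfy $H|\zeta|^2\le N$. By Lemma \ref{lem:shift} and the hypothesis on $G$, for real $\tau$ with $|\tau|\le\frac12$ we have
\[
\|F(\tau+\zeta)\|\le\exp\big(2H\max\{R,4|\zeta|\}^2\big)\le e^{33N}.
\]
We write the differences as averages of derivatives and use Cauchy's inequality together with $\prod_{i\in I}k_i!\le(2K)^N$. This gives
\[
\|V_I\|\le(\sigma/2)^N(2K/\varrho)^Ne^{33N}=\big(e^{33}\sigma\sqrt{HK}\big)^N.
\]
Now $\sigma^2HK=h^2lKH\le4r^2H/J\le4/B_0$. In view of \eqref{eq:param},
\[
\|V_I\|\le e^{-36qN}\le e^{-36qK|I|}\le(2e\mu)^{-|I|}.
\]

\smallskip
\emph{Step 3.} Let $I$ be the set provided by Lemma \ref{lem:cube}. Since $e\kappa\le r^{-1/(4q)}$ and $\mu\ge1/r$,
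\[
\|V_I\|\le2r^{l/(2q)}\le2e^{-9Kl/2}\le2e^{-9J/4}\le2\cdot8^{-J}.
\]
The map $S\tau:=l^{-1/2}\sum_{i\in I}\tau_i$ is a contraction from $\R^m$ to $\R$, and $\Gamma(S)F(\tau)=\varphi(S\tau)$. This function does not depend on the variables outside $I$. A step $\sigma$ in any variable from $I$ becomes a step $h$ for $\varphi$, and $\sum_{i\in I}k_i=J$. Therefore
\[
\Gamma(S)V_I=2^{-J}D_h^J\varphi(w),
\]
and \eqref{eq:claim} follows.

\smallskip
\emph{Step 4.} Let $\phi$ be the composition of $\varphi$ with a functional of norm one, and let $J_0:=\lceil B_0Hr^2\rceil$. Apply \eqref{eq:Whitney} to the real and imaginary parts of $\phi$. For $J\ge J_0$ we obtain polynomials $P_J$ of degree less than $J$ with $|\phi-P_J|\le24\cdot4^{-J}$ on $[-r,r]$. On this interval $|P_{J_0}|\le7$ and $|P_{J+1}-P_J|\le30\cdot4^{-J}$. By \eqref{eq:Bern}, the series $P_{J_0}+\sum_{J\ge J_0}(P_{J+1}-P_J)$ converges uniformly on the disc $|z|\le r$. Its sum is $\phi$, and so
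\[
|\phi(z)|\le7e^{J_0}+30\sum_{J\ge1}(e/4)^J\le e^{J_0+4}\le e^{BHr^2},\qquad |z|\le r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Put $\omega:=8q/(8q-1)$, $r_k:=r_0^{\omega^k}$, and $H_k:=B^kd/r_0$. We show by induction on $k\ge0$ that
\begin{equation}\label{eq:ind}
G(r)\le e^{H_kr^2}\quad\text{for all }r\ge\max\{r_k,d^{-1/2}\}.
\end{equation}
For $k=0$ this follows from $G(r)\le e^{dr}$. Assume \eqref{eq:ind} for some $k$, and let $\max\{r_{k+1},d^{-1/2}\}\le r<r_k$. Then $R=r^{1/\omega}\ge\max\{r_k,d^{-1/2}\}$, and
\[
H_kr^2\ge B^k/r_0\ge\omega^{k+1}\log(1/r_0)\ge\log(1/r).
\]
Lemma \ref{lem:step} gives $G(r)\le e^{H_{k+1}r^2}$, which completes the induction.

If $r_{k+1}\le r<r_k$, then $\omega^k\le\log(1/r)$, so $B^k\le\log^A(1/r)$ with $A:=\log B/\log\omega$. The theorem follows with $C_1:=B/r_0$.
\end{proof}

\section{The $K$-convexity constant}\label{sec:K}

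For a general Banach space, \eqref{eq:Bern} bounds the linear part of $f\in\Pol_d$ by a multiple of $d\|f\|_p$. Theorem \ref{thm:growth} halves the exponent.

\begin{proposition}\label{prop:linear}
Let Assumption \ref{ass} hold. For $d\ge1$ and $f\in\Pol_d$,
\[
\|f^{(1)}\|_p\le C\sqrt d\,\log^A(ed)\,\|f\|_p.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$, $r:=d^{-1/2}$, and $L:=C_1\log^A(ed)$. By Theorem \ref{thm:growth} and Cauchy's inequality, $r^j\|f^{(j)}\|_p\le e^L$ for all $j$. For $\lambda\in[-1,1]$, the polynomial $\sum_{j\le L}(\lambda r/e)^jf^{(j)}$ thus differs from $T_{\lambda r/e}f$ by at most $\sum_{j>L}e^{L-j}\le2$, so its norm is at most $3$. Now \eqref{eq:Bern} gives $(r/e)\|f^{(1)}\|_p\le3eL$.
\end{proof}

We denote by $d_E$ the Banach-Mazur distance from a finite-dimensional space $E$ to the Hilbert space of the same dimension. By John's theorem, $d_E\le\sqrt{\dim E}$.

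\begin{theorem}\label{thm:K}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has finite cotype;
\item there are constants $C$ and $A$ such that every finite-dimensional subspace $E$ of $X$ satisfies
\[
\Kc(E)\le C\sqrt\ell\,(\log\ell)^A,\quad\text{where }\ell:=2+\log d_E;
\]
\item $\sup\{\Kc(E):E\subseteq X,\ \dim E\le N\}=o(\log N)$ as $N\to\infty$.
\end{enumerate}
In {\rm(ii)}, $A$ depends only on the cotype exponent, and $C$ only on the cotype exponent and constant.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): We take $p=2$ and truncate as in the proof of Theorem \ref{thm:oldK}. Let $u:\{-1,1\}^n\to E$ have norm one and linear part $\sum_j\eps_ju_j$. Put $f(x):=u(\operatorname{sgn}x_1,\dots,\operatorname{sgn}x_n)$. Then $f^{(1)}=\sqrt{2/\pi}\sum_jx_ju_j$, and conditioning on the signs shows that
\[
\Big\|\sum_j\eps_ju_j\Big\|_2\le\frac\pi2\|f^{(1)}\|_2.
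\]
Comparison with a Hilbert norm gives $\|f^{(j)}\|_2\le d_E$ for all $j$. Let $d:=\lceil\log_2d_E\rceil+1$ and $g:=\sum_{j\le d}2^{-j}f^{(j)}$. Then $g\in\Pol_d$ and $\|g\|_2\le\|T_{1/2}f\|_2+2^{-d}d_E\le2$. Since $f^{(1)}=2g^{(1)}$, Proposition \ref{prop:linear} gives the result.

\smallskip
(ii)$\Rightarrow$(iii): This follows from John's theorem.

\smallskip
(iii)$\Rightarrow$(i): If $X$ has no finite cotype, then by the Maurey-Pisier theorem \cite{MP} it contains almost isometric copies of all finite-dimensional spaces. These include the complexifications of Bourgain's spaces \cite{Bou}, so (iii) fails.
\end{proof}

\begin{remark}
The space $\ell^1$ has cotype $2$, so by Theorem \ref{thm:oldK} the factor $\sqrt\ell$ cannot be improved. We do not know whether the factor $(\log\ell)^A$ is needed.
\end{remark}

\section{Off-diagonal bounds and Markov's inequality}\label{sec:Markov}

We now move from the behaviour of $T_w$ near $w=0$ to its behaviour near $w=1$. For $X$-valued $f$ we put $\|\nabla f\|_p:=\|y\cdot\nabla f(x)\|_{L^p(\gamma\otimes\gamma;X)}$. In the scalar case this is equivalent to the $L^p$-norm of the Euclidean length of the gradient.

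\begin{theorem}\label{thm:Markov}
Let $1\le p<\infty$. For a Banach space $X$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has finite cotype;
\item there are $C$ and $\alpha<1$ such that for all $d\ge1$ and $f\in\Pol_d$,
\[
\|\OU f\|_p\le Cd^{2\alpha}\|f\|_p,\qquad\|\nabla f\|_p\le Cd^{\alpha}\|f\|_p;
\]
\item there are an integer $d\ge1$ and a constant $M<d^2$ such that $\|\OU f\|_p\le M\|f\|_p$ for all $f\in\Pol_d$.
\end{enumerate}
Under Assumption \ref{ass}, the constants in {\rm(ii)} depend only on $q$ and $\kappa$.
\end{theorem}

The spectral projections of $\Rot$ are the contractions
\[
\Pi_k:=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}U(\theta)\dd\theta,\qquad k\in\mathbb Z.
\]
For $f\in\Pol_d$ we have $\Pi_kf=0$ when $|k|>d$. We first show that the semigroup damps all frequencies that are comparable to $d$.

\begin{proposition}\label{prop:OD}
Let Assumption \ref{ass} hold and let $\eps>0$. There are $b,C>0$, depending also on $\eps$, such that for all $d\ge1$ and $f\in\Pol_d$,
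\[
\|\Pi_kT_\rho f\|_p\le C\exp\big(-bd\sqrt{1-\rho^2}\big)\|f\|_p,\qquad |k|\ge\eps d,\quad\rho\in[-1,1].
\]
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$ and $s:=\sqrt{1-\rho^2}$. We may assume that $s>0$. Choose $\eta\in(0,1]$ such that $3C_1\eta\log^A(e/\eta)\le\eps/8$. We claim that
\begin{equation}\label{eq:tang}
\|F(\rho,w)\|\le Ce^{\eps\eta sd/8},\qquad|w|\le\eta s.
\end{equation}
Write $F(\rho,sz)=\sum_jz^jg_j$. By Lemma \ref{lem:F}(2), the $g_j$ are the Hermite components, in the variable $y_2$, of the unit vector $F(\rho,s)$. Lemma \ref{lem:F}(3) and Cauchy's inequality on $|z|=e$ give $\|g_j\|\le e^{esd-j}$. With $d':=\lceil3sd+\eta^{-2}\rceil$ we therefore have $\sum_{j>d'}\|g_j\|\le1$ and $\|\sum_{j\le d'}g_j\|\le2$. We apply Theorem \ref{thm:growth} to the last sum, in the variable $y_2$, with degree $d'$ and radius $\eta$. For $|z|\le\eta$ this yields
\[
\|F(\rho,sz)\|\le1+2\exp\big(C_1d'\eta^2\log^A(e/\eta)\big),
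\]
and \eqref{eq:tang} follows because $d'\le3sd+2\eta^{-2}$.

Shifting the path of integration in the definition of $\Pi_k$ by $\pm ir$, we find
\[
\|\Pi_kT_\rho f\|_p\le e^{-|k|r}\|F(\rho\cosh r,i\rho\sinh r)\|,\qquad r\ge0.
\]
Choose $r$ so that $\sinh r=\eta s/2$. Then $r\ge\eta s/4$, and $1-\rho^2\cosh^2r$ lies between $\frac34s^2$ and $s^2$. Thus \eqref{eq:tang} applies with $\rho\cosh r$ in place of $\rho$, and the right-hand side is at most $Ce^{-\eps\eta sd/4+\eps\eta sd/8}$. We take $b:=\eps\eta/8$.
\end{proof}

This estimate appears to say nothing at $\rho=1$. However, a polynomial of degree $d$ cannot decay at that rate unless it is already small at the endpoint. This phenomenon is known from the theory of fast decreasing polynomials \cite{IT}; we prove the case that we need.

\begin{lemma}\label{lem:decay}
Let $b>0$ and $c:=\frac2\pi e^{-16\pi/b}$. If a vector-valued trigonometric polynomial $P$ of degree at most $d$ satisfies $\|P(t)\|\le e^{-bd|\sin t|}$ for all real $t$, then $\|P(0)\|\le e^{-cd}$.
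\end{lemma}

\begin{proof}
We may assume that $P$ is scalar. The functions $e^{\pm idz}P(z)$ are bounded in the upper and lower half-plane, respectively. Hence, for non-real $z$,
\[
\log|P(z)|\le d|\Im z|-\frac{bd}\pi\int_\R\frac{|\Im z|\,|\sin t|}{|t-z|^2}\dd t.
\]
Let $|z|=\varrho:=e^{-16\pi/b}$. For $t\in[\varrho,1]$ we have $|t-z|\le2t$ and $\sin t\ge t/2$, so the integral is at least $\frac18|\Im z|\log(1/\varrho)=2\pi|\Im z|/b$. It follows that $\log|P(z)|\le-d|\Im z|$. Since $\log|P|$ is subharmonic, averaging over the circle $|z|=\varrho$ gives $\log|P(0)|\le-\frac2\pi\varrho d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Markov}]
(i)$\Rightarrow$(ii): For real $d\ge0$, let $M(d)$ be the least constant such that $\|\Rot^2f\|_p\le M(d)\|f\|_p$ for all $f\in\Pol_d$. The function $M$ is non-decreasing and vanishes on $[0,1)$. Bernstein's inequality for the trigonometric polynomial $U(\theta)f$ gives $M(d)\le d^2$.

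Let $d\ge1$ be an integer and let $f\in\Pol_d$ have norm one. We combine Proposition \ref{prop:OD}, for $\eps=\frac1{12}$, with Lemma \ref{lem:decay}, applied to a multiple of $\theta\mapsto\Pi_kT_{\cos\theta}f$. This shows that
\[
\|\Pi_kf\|_p\le Ce^{-cd},\qquad|k|\ge d/12,
\]
where $0<c<1$. Consequently,
\begin{equation}\label{eq:Psi}
\Psi(r)\le\sum_{|k|\le d}e^{|k|r}\|\Pi_kf\|_p\le C_2d\,e^{dr/12},\qquad0\le r\le c.
\end{equation}

Put $t:=c/3$, $z:=\sqrt{1-t^2}\,y_1+ty_2$, and $g:=f(z)=F(\sqrt{1-t^2},t)$. Let $g_j$ be the Hermite components of $g$ in the variable $y_2$, so that $F(\sqrt{1-t^2},tw)=\sum_jw^jg_j$. Lemma \ref{lem:F}(3), \eqref{eq:Psi}, and Cauchy's inequality on $|w|=e$ give $\|g_j\|\le C_2d\,e^{td/4-j}$. Hence $g=g'+g''$, where $g'$ has degree at most $td/2$ in $y_2$, the remainder $g''$ has degree at most $d$, and
\[
\|g''\|\le\eps_d:=2C_2d\,e^{-td/4}.
\]
Let $\Rot_{23}$ be the operator $\Rot$ acting in the pair $(y_2,y_3)$. Using the definition of $M$ with $y_1$ fixed, and then Fubini's theorem, we obtain
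\[
\|\Rot_{23}^2g\|\le(1+\eps_d)M(td/2)+d^2\eps_d\le M(td/2)+C_3,
\]
with $C_3$ independent of $d$. On the other hand,
\[
\Rot_{23}^2g=t^2\nabla^2f(z)(y_3,y_3)-ty_2\cdot\nabla f(z).
\]
Since $\E[y_2\,|\,z,y_3]=tz$, the conditional expectation of this function given $(z,y_3)$ is $t^2(\Rot^2f)(z,y_3)$, by \eqref{eq:R}. We have proved that
\begin{equation}\label{eq:rec}
M(d)\le t^{-2}\big(M(td/2)+C_3\big).
\end{equation}
By monotonicity this extends to all real $d\ge1$.

Let $j$ be the least integer with $(t/2)^jd<1$, so that $j\le1+\log d/\log(2/t)$. Iterating \eqref{eq:rec} $j$ times gives
\[
M(d)\le2C_3t^{-2j}\le2C_3t^{-2}d^{2\alpha},\qquad\alpha:=\frac{\log(1/t)}{\log(2/t)}<1.
\]
The bound for $\OU$ now follows from \eqref{eq:R}. Taylor's formula for the group $U$ gives $\theta\|\Rot f\|_p\le2\|f\|_p+\frac12\theta^2\|\Rot^2f\|_p$ for $\theta>0$, and the choice $\theta=d^{-\alpha}$ yields the bound for the gradient.

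\smallskip
(ii)$\Rightarrow$(iii): Take $d$ large.

\smallskip
(iii)$\Rightarrow$(i): Let $Q$ be the Chebyshev polynomial of degree $d$, and let $f_n(x)$ be the function $\xi\mapsto Q(x\cdot\xi/\sqrt n)$ on the unit sphere of $\R^n$. Then $f_n$ is a polynomial of degree $d$ with values in a finite-dimensional subspace of $C(S^{n-1})$, and
\[
\|f_n(x)\|=\max_{|u|\le|x|/\sqrt n}|Q(u)|,\qquad\|\OU f_n(x)\|=\max_{|u|\le|x|/\sqrt n}\big|n^{-1}Q''(u)-uQ'(u)\big|.
\]
As $n\to\infty$ we have $|x|/\sqrt n\to1$ in every $L^r$ with $r<\infty$. Hence $\|f_n\|_p\to1$ and $\|\OU f_n\|_p\to Q'(1)=d^2$. If $X$ has no finite cotype, these subspaces embed almost isometrically into $X$ by \cite{MP}, and (iii) fails.
\end{proof}

\section{The Hamming cube}\label{sec:cube}

The cube has no rotations, but it acquires them when its coordinates are realised as matrices. This idea is due to Lust-Piquard \cite{LP}. We use Dirac matrices, which lead directly to Gaussian polynomials.

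\begin{theorem}\label{thm:cube}
Let $X$ be a subspace of a Banach lattice of finite cotype, and let $1\le p<\infty$. There are $C$ and $\alpha<1$ such that
\[
\|\Delta f\|_p\le Cd^{2\alpha}\|f\|_p
\]
for all $n,d\ge1$ and all $f:\{-1,1\}^n\to X$ of degree at most $d$.
\end{theorem}

\begin{proof}
We may assume that $X$ is itself a lattice. It is $q$-concave for some finite $q\ge\max\{p,2\}$, and after an equivalent renorming the concavity constant is $1$ \cite[Corollary 1.f.9 and Proposition 1.d.8]{LT}. Such a lattice is order complete. By Freudenthal's spectral theorem, the coefficients of $f$ can therefore be approximated by linear combinations of finitely many disjoint positive vectors. It thus suffices to treat $X=\C^m$, with a lattice norm that is $q$-concave with constant $1$, and to obtain constants depending only on $q$.

For $\nu\ge2$ let $c_1,\dots,c_\nu$ be anticommuting self-adjoint unitary matrices, and put $c(x):=\nu^{-1/2}\sum_ix_ic_i$ for $x\in\R^\nu$. Then $c(x)^2=\nu^{-1}|x|^2I$ and $\tr c(x)=0$. So $c(x)$ has the eigenvalues $\pm|x|/\sqrt\nu$, with equal multiplicities. Let $c^{(j)}(x)$ be its copy in the $j$-th factor of an $n$-fold tensor product; this is a matrix of some size $N$. Let $Z$ be the space of $N\times N$ matrices over $X$, normed as in Theorem \ref{thm:Z}. With $f=\sum_S\eps^Sf_S$ we associate the $Z$-valued polynomial
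\[
\widetilde f(x^1,\dots,x^n):=\sum_S\Big(\prod_{j\in S}c^{(j)}(x^j)\Big)\otimes f_S,\qquad x^j\in\R^\nu.
\]
It has degree at most $d$. The term indexed by $S$ is linear in each $x^j$, $j\in S$, so $-\OU\widetilde f=\widetilde{\Delta f}$. Since $Z$ has cotype $4q$ with an absolute constant, Theorem \ref{thm:Markov} gives
\begin{equation}\label{eq:tilde}
\|\widetilde{\Delta f}\|_p\le Cd^{2\alpha}\|\widetilde f\|_p,
\end{equation}
with $C$ and $\alpha<1$ depending only on $q$.

For fixed $x^1,\dots,x^n$, one unitary diagonalises all the matrices $c^{(j)}(x^j)$, and each pattern of signs occurs equally often on the diagonal. By parts (1) and (2) of Theorem \ref{thm:Z},
\[
\|\widetilde f(x^1,\dots,x^n)\|_Z^p=\E\|f(r_1\eps_1,\dots,r_n\eps_n)\|^p,\qquad r_j:=|x^j|/\sqrt\nu.
\]
As $\nu\to\infty$, each $r_j$ tends to $1$ in every $L^r$ with $r<\infty$. Hence $\|\widetilde f\|_p\to\|f\|_p$. The same applies to $\Delta f$, and we may pass to the limit in \eqref{eq:tilde}.
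\end{proof}

For $X=\C$ and $1\le p\le2$ we can take $q=2$ throughout, which gives the following.

\begin{corollary}
There are absolute constants $C$ and $\alpha<1$ such that, for $1\le p\le2$, scalar polynomials of degree at most $d$ satisfy $\|\Delta f\|_p\le Cd^{2\alpha}\|f\|_p$ on the cube, and $\|\OU f\|_p\le Cd^{2\alpha}\|f\|_p$ and $\|\nabla f\|_p\le Cd^\alpha\|f\|_p$ in Gauss space.
\end{corollary}

\begin{remark}
The lattice structure is used only to produce the space $Z$. If $X$ is the Schatten class $S^p$, with the same exponent $p$, one can take for $Z$ a normalised Schatten class. This has finite cotype \cite{TJ}, so Theorem \ref{thm:cube} holds for $X=S^p$ as well. We do not know whether a suitable $Z$ exists for every space of finite cotype.
\end{remark}

\section{Appendix: Matrices with entries in a lattice}

Let $X$ be $\C^m$ with a lattice norm that is $q$-concave with constant $1$, where $\max\{p,2\}\le q<\infty$. We identify an $N\times N$ matrix over $X$ with a block diagonal scalar matrix having $m$ blocks of size $N$, and denote the space of these matrices by $Z$. A unitary $N\times N$ matrix acts on $Z$ by conjugating all blocks at once. The norm constructed below is modelled on Pisier's vector-valued Schatten classes \cite{Pis98}.

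\begin{theorem}\label{thm:Z}
There is a norm on $Z$ with the following properties:
\begin{enumerate}[\rm(1)]
\item it is invariant under conjugation by unitary $N\times N$ matrices;
\item the diagonal matrix with entries $v_1,\dots,v_N\in X$ has norm $(\frac1N\sum_j\|v_j\|^p)^{1/p}$;
\item it has cotype $4q$, with a constant bounded by an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The expression in (2) is a lattice norm on the functions on $\{1,\dots,N\}\times\{1,\dots,m\}$. Call this lattice $E$. Since $p\le q$, it is $q$-concave with constant $1$. Put $\theta:=1-1/q$. The dual lattice $E^*$, taken with respect to counting measure, is $1/\theta$-convex with constant $1$ \cite[Proposition 1.d.4]{LT}. Hence the compact set
\[
\mathscr K:=\{g^{1/\theta}:\ g\ge0,\ \|g\|_{E^*}\le1\}
\]
is convex. It is also invariant under permutations of $\{1,\dots,N\}$.

Let $\mathscr W$ be the set of positive semidefinite $a\in Z$ such that $\diag(uau^*)\in\mathscr K$ for all unitary $N\times N$ matrices $u$. This set is compact, convex, and invariant under conjugation. It contains every diagonal matrix whose diagonal is in $\mathscr K$, because the doubly stochastic matrix $(|u_{ij}|^2)$ is an average of permutations. In particular it contains a positive multiple of the identity, so its invertible elements are dense in it. Writing $\|\cdot\|_1$ for the trace norm, we define
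\[
\|z\|_Z:=\sup_{a,b\in\mathscr W}\|a^{\theta/2}zb^{\theta/2}\|_1.
\]
This is a norm, and it satisfies (1).

\smallskip
(2): Let $z$ be diagonal. Choosing diagonal $a=b$ shows that $\|z\|_Z\ge\|\diag z\|_E$. Conversely, write $z$ as a sum of rank-one matrices and use Jensen's inequality $(a^\theta)_{ii}\le(a_{ii})^\theta$. For $a,b\in\mathscr W$ this gives
\[
\|a^{\theta/2}zb^{\theta/2}\|_1\le\sum_i|z_{ii}|\,(a^\theta)_{ii}^{1/2}(b^\theta)_{ii}^{1/2}\le\sum_i|z_{ii}|\,\frac{(a_{ii})^\theta+(b_{ii})^\theta}2\le\|\diag z\|_E.
\]

\smallskip
(3): Let $z_1,\dots,z_\mu\in Z$. Take invertible $a_i,b_i\in\mathscr W$ and contractions $u_i$, and put
\[
a:=\sum_ia_i,\qquad b:=\sum_ib_i,\qquad x_i:=a^{\theta/2}z_ib^{\theta/2},\qquad\Sigma:=\E\Big\|\sum_i\eps_ix_i\Big\|_1.
\]
Since $a/\mu$ and $b/\mu$ belong to $\mathscr W$, we have $\Sigma\le\mu^\theta\,\E\|\sum_i\eps_iz_i\|_Z$. The function
\[
\phi(\zeta):=\sum_i\tr\big(u_i\alpha_i(\zeta)x_i\beta_i(\zeta)\big),\qquad\alpha_i(\zeta):=a_i^{\zeta/2}a^{-\zeta/2},\quad\beta_i(\zeta):=b^{-\zeta/2}b_i^{\zeta/2},
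\]
is holomorphic and bounded on the strip $0\le\Re\zeta\le1$.

If $\Re\zeta=0$, then $\alpha_i$ and $\beta_i$ are unitary. The trace class has cotype $2$ \cite{TJ}, so $|\phi(\zeta)|\le\sum_i\|x_i\|_1\le C_0\sqrt\mu\,\Sigma$ with an absolute constant $C_0\ge1$. If $\Re\zeta=1$, then $\sum_i\alpha_i^*\alpha_i=\sum_i\beta_i\beta_i^*=I$. Hence $\sum_i\eps_i\beta_iu_i\alpha_i$ is a contraction for every choice of signs, and
\[
|\phi(\zeta)|=\Big|\E\tr\Big[\Big(\sum_i\eps_ix_i\Big)\Big(\sum_i\eps_i\beta_iu_i\alpha_i\Big)\Big]\Big|\le\Sigma.
\]
By the three lines theorem, $|\phi(\theta)|\le C_0\mu^{1/(2q)}\Sigma$. Since $\phi(\theta)=\sum_i\tr(u_ia_i^{\theta/2}z_ib_i^{\theta/2})$, taking the supremum over $a_i$, $b_i$, $u_i$ yields
\[
\sum_{i=1}^\mu\|z_i\|_Z\le C_0\,\mu^{1-1/(2q)}\,\E\Big\|\sum_{i=1}^\mu\eps_iz_i\Big\|_Z.
\]
Arrange an arbitrary finite sequence $(z_i)$ in order of decreasing norm, and apply this estimate to its first $k$ terms. Omitting terms does not increase a Rademacher average, so $\|z_k\|_Z\le C_0k^{-1/(2q)}\,\E\|\sum_i\eps_iz_i\|_Z$. Raising this to the power $4q$ and summing over $k$ proves (3).
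\end{proof}

\end{document}
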